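\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\NL}{\cls{NL}}
\newcommand{\UL}{\cls{UL}}
\newcommand{\coUL}{\cls{coUL}}
\newcommand{\FL}{\cls{FL}}
\newcommand{\ReachUL}{\cls{ReachUL}}
\newcommand{\ReachFewL}{\cls{ReachFewL}}
\newcommand{\ReachLFew}{\cls{ReachLFew}}
\newcommand{\Amb}{\cls{Nspace}\mbox{-}\cls{Ambiguity}}
\newcommand{\Uspace}{\cls{Uspace}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Walk}{\textsc{Walk}}
\newcommand{\Count}{\textsc{Count}}

\title{\bf On Listing Few Computations Unambiguously in Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

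\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pavan, Tewari and Vinodchandran that
$\ReachFewL\subseteq\UL\cap\coUL$.
\begin{itemize}
\item[-] The proof lists the computations of a reach-few machine from left to
right, carrying one residue from each computation to the next. It needs no
min-uniqueness and no inductive counting. The only outside fact it uses is
Chebyshev's bound on the size of the $j$th prime.
\item[-] The same algorithm counts accepting paths and works for larger space
bounds. It is also reach-unambiguous, so it gives a self-contained proof of
$\ReachFewL=\ReachUL$.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about logspace machines that reach each of their configurations
along at most polynomially many paths. Such machines define the class
\ReachFewL\ of Buntrock, Jenner, Lange and Rossmanith \cite{BJLR91}. Can they be
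simulated with at most one accepting path? Pavan, Tewari and Vinodchandran
\cite{PTV10} showed that they can, and that $\ReachFewL\subseteq\UL\cap\coUL$.
Their proof puts exponentially large weights on the configuration graph and
reduces them modulo a small prime so that shortest paths become unique. It then
calls the double inductive counting algorithm of Reinhardt and Allender
\cite{RA00}, both to recognize a suitable prime and to decide reachability.

Several stronger theorems have been proved since. Garvin, Stolee, Tewari and
Vinodchandran \cite{GSTV11} showed that $\ReachFewL=\ReachUL$. They hash the
weights in the same way and turn the weighted graph into a layered one. They then
apply Lange's theorem that reach-unambiguous graphs can be recognized and searched
in \ReachUL\ \cite{Lan97}, together with the closure of \ReachUL\ under logspace
Turing reductions. Dhayal, Sarma and Sawlani \cite{DSS17} handle graphs with
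polynomially many shortest paths, by hashing and triple inductive counting.
Asadulaev \cite{Asa26} uses fingerprints of walks to verify a bound on their
number in \ReachUL. Finally, Hoza \cite{Hoz26} has proved $\NL=\UL$, which contains
the theorem of \cite{PTV10} because \NL\ is closed under complement. As described
in \cite{PV26}, his technique builds weights from an error-correcting code and
shows by a bit-flipping argument that they isolate shortest paths. An algorithm of
the Reinhardt--Allender kind is then still needed to use the weights.

Each of these routes to the theorem first prepares a graph and then runs a separate
unambiguous algorithm on it. We show that a reach-few machine can be simulated
directly, by two short loops.

\subsection*{Our Results}

The statements below are known. Our contribution is their proof.

\subsubsection*{A direct simulation of \ReachFewL}

\noindent{\em Result 1}. $\ReachFewL\subseteq\UL\cap\coUL$.
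\vspace{2mm}

Cut the computation tree off after $k$ nondeterministic choices. Its leaves divide
the numbers $0,\dots,2^k-1$ into consecutive intervals, and there are only
polynomially many leaves. Suppose that the left endpoints are distinct modulo a
small number $m$. Then one residue names a leaf, and the right endpoint of that
leaf, plus one, names the next leaf. So we can walk through all the leaves with
exactly one correct guess at each step. No count is needed to certify that we have
seen them all, since adjacent intervals leave no gap.

It remains to find $m$. If $m$ works at depth $k$, then $2m$ works at depth $k+1$.
Walking with $2m$, we can find the least modulus that works at depth $k+1$, and
that modulus is small again. This is the whole argument.

\subsubsection*{Counting and reach-unambiguity}

Since the simulation sees every computation exactly once, it also counts them.
In \cite{PTV10} counting requires a second argument.

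\vspace{2mm}
\noindent{\em Result 2}. The number of accepting paths of a reach-few machine is
computable in $\FL^{\UL\cap\coUL}$, and $\ReachLFew\subseteq\UL\cap\coUL$. For
$s(n)\ge\log n$, $\Amb(s(n),a(n))\subseteq\Uspace(s(n)+\log a(n))$.
\vspace{2mm}

Wrong guesses in the simulation are stopped at once and never merge. This gives the
theorem of \cite{GSTV11} without Lange's theorem or any closure property.

\vspace{2mm}
\noindent{\em Result 3}. $\ReachLFew=\ReachFewL=\ReachUL$.
\vspace{2mm}

We borrow several ideas. The existence of a small modulus is the hashing argument
of Fredman, Koml\'os and Szemer\'edi \cite{FKS84}, which was applied to this problem
in \cite{PTV10}. The closest earlier proof is \cite{GSTV11} combined with
\cite{Lan97}. In particular, exploring a tree one level at a time, and moving
around in it by guessing paths from the root, come from the work on \ReachUL\ in
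\cite{BJLR91,Lan97}. Viewing leaves as intervals is familiar from Kraft's
inequality. Enlarging a solution by one step and then shrinking it is the pattern
of iterative compression \cite{RSV04}. What we add is the walk along interval
endpoints and the doubling of the modulus. Together they replace the algorithms of
\cite{RA00} and \cite{Lan97}.

\section{Logspace Complexity Classes}

Let $M$ be a nondeterministic machine and $x$ an input of length $n$. A {\em path}
is a finite sequence of moves of $M(x)$ beginning at the start configuration. A
{\em computation} is a path that ends in a halting configuration, and $\acc_M(x)$
is the number of accepting computations. As usual, each configuration has at most
two successors. (Splitting a wider branching into binary ones changes neither
$\acc_M$ nor the largest number of paths to a configuration.) A move out of a
configuration with two successors is a {\em choice}, labelled $0$ or $1$.

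\begin{definition}({\bf Machines})
A nondeterministic logspace machine is
\begin{itemize}
\item[-] {\em unambiguous} if no input has two accepting computations;
\item[-] {\em reach-unambiguous} if on no input do two paths end in the same
configuration;
\item[-] {\em reach-few} if, on inputs of length $n$, at most $n^{O(1)}$ paths end
in any one configuration.
\end{itemize}
\end{definition}

\begin{definition}({\bf Classes})
\begin{itemize}
\item[-] \UL\ and \ReachFewL\ consist of the languages accepted by unambiguous and
by reach-few machines, respectively. \coUL\ consists of the complements of
\UL\ languages.
\item[-] \ReachUL\ consists of the languages accepted by machines that are both
unambiguous and reach-unambiguous.
\item[-] \ReachLFew\ consists of the languages $\{x\mid R(x,\acc_M(x))\}$, where $M$
is reach-few and $R$ is a logspace predicate.
\item[-] $\Amb(s,a)$ \cite{BHS93} consists of the languages accepted in space $O(s)$
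with at most $a(n)$ paths to each configuration. $\Uspace(s)$ consists of those
accepted in space $O(s)$ with at most one accepting computation.
\end{itemize}
\end{definition}

To {\em abort} is to halt in a special rejecting state. A procedure has a {\em
unique survivor} if all its branches are finite and exactly one of them does not
abort. Consider a program that is deterministic except for calls to such procedures.
Exactly one branch returns from each call. So if the program terminates on that
branch, it too has a unique survivor.

\section{$\ReachFewL\subseteq\UL\cap\coUL$}\label{sec:main}

Fix a reach-few machine $M$ and an input $x$ of length $n$, and let $N$ be the total
number of paths of $M(x)$. There are polynomially many configurations, so
$N\le n^{O(1)}$. The prefixes of a path are distinct paths. Hence every path has
fewer than $N$ moves, and $M(x)$ halts on every branch.

\begin{definition}
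A {\em $k$-run} is a path that is continued until $M$ halts or is about to make its
$(k+1)$st choice. We identify it with its string of choices $w$, so $|w|\le k$. Let
$\lo(w)$ and $\hi(w)$ be the numbers with the $k$-bit binary expansions
$w0^{k-|w|}$ and $w1^{k-|w|}$. Let
\[
A_k=\{\lo(w)\mid w \text{ is a $k$-run}\}.
\]
A positive integer $m$ {\em separates} $A_k$ if no two elements of $A_k$ are
congruent modulo $m$. We write $m_k$ for the least such $m$.
\end{definition}

Every $k$-bit string has exactly one $k$-run as a prefix, namely the part that $M$
consumes when the string is supplied as its choices. Therefore the intervals
$[\lo(w),\hi(w)]$ partition $\{0,\dots,2^k-1\}$. If $w_1,\dots,w_c$ are the $k$-runs
in the order of their intervals, then
\begin{equation}\label{eq:chain}
\lo(w_1)=0,\qquad \lo(w_{i+1})=\hi(w_i)+1\quad(1\le i<c),
\end{equation}
and $w_c$ is the only $k$-run that contains no $0$. The following procedure follows
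this chain modulo $m$.

\begin{quote}
\begin{tabbing}
\quad\=\qquad\=\kill
$\Walk(k,m)$:\\
\>$r:=0$\\
\>{\bf repeat}\\
\>\>guess a $k$-run $w$\\
\>\>{\bf if} $\lo(w)\bmod m\ne r$ {\bf then} abort\\
\>\>visit $w$\\
\>\>$r:=(\hi(w)+1)\bmod m$\\
\>{\bf until} $w$ contains no $0$
\end{tabbing}
\end{quote}

We guess $w$ by simulating $M$, so each $k$-run arises on exactly one branch. The
string $w$ is not stored. We keep the current configuration of $M$, the number of
choices made, whether a $0$ was chosen, and the residues of $\lo(w)$ and $\hi(w)$.
Each residue is computed by starting from $0$ and applying $z\mapsto(2z+b)\bmod m$
for every chosen bit and then every padding bit $b$. In the same way we can compute
$\lo(w)\bmod q$ for a second modulus $q$ supplied by the caller. To {\em visit} $w$
is to show the caller this residue and the last configuration of $w$.

\begin{lemma}\label{lem:walk}
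If $m$ separates $A_k$, then $\Walk(k,m)$ has a unique survivor, and it visits each
$k$-run exactly once.
\end{lemma}

\begin{proof}
We claim that the $i$th pass through the loop starts with $r=\lo(w_i)\bmod m$. This
holds for $i=1$. If it holds for $i$, then $w_i$ is the only guess that does not
abort, because $m$ separates $A_k$. If $i<c$, then (\ref{eq:chain}) gives the claim
for $i+1$. If $i=c$, the loop ends.
\end{proof}

For example, suppose that the $3$-runs are $0,10,110,111$. Their intervals are
$[0,3]$, $[4,5]$, $[6,6]$, $[7,7]$. Here $A_3=\{0,4,6,7\}$ and $m_3=5$, and the four
passes of $\Walk(3,5)$ start with $r=0,4,1,2$.

\begin{lemma}\label{lem:mod}
{\rm(a)} $2m_k$ separates $A_{k+1}$. \quad
{\rm(b)} $m_k=O(N^4)$ for all $k\le N$.
\end{lemma}

\begin{proof}
(a) A $(k+1)$-run is either a $k$-run that has halted or a $k$-run extended by one
choice. So each element of $A_{k+1}$ has the form $2a+b$ with $a\in A_k$ and
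$b\in\{0,1\}$. If $2a+b\equiv 2a'+b'\pmod{2m_k}$, then $b=b'$ by parity. Hence
$a\equiv a'\pmod{m_k}$, and so $a=a'$.

(b) Let $D$ be the product of the differences $a'-a$ over all pairs $a<a'$ in $A_k$.
There are at most $N^2$ factors, each between $1$ and $2^N$. Thus
$1\le D\le2^{N^3}$, and $D$ has at most $N^3$ prime divisors. One of the first
$N^3+1$ primes therefore does not divide $D$, and this prime separates $A_k$. By
Chebyshev's theorem the $j$th prime is $O(j\log j)$ \cite[Theorem 9]{HW}.
\end{proof}

\begin{theorem}\label{thm:main}
$\ReachFewL\subseteq\UL\cap\coUL$. Moreover, for every reach-few machine $M$ there
is a logspace machine with a unique survivor, and the survivor computes $\acc_M(x)$.
\end{theorem}

\begin{proof}
Consider the following program.

\begin{quote}
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
$\Count$:\\
\>$k:=0$; $m:=1$\\
\>{\bf while} $\Walk(k,m)$ visits a run that has not halted {\bf do}\\
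\>\>$k:=k+1$\\
\>\>find the least $q\ge1$ such that, for each $j=0,\dots,q-1$,\\
\>\>\>$\Walk(k,2m)$ visits at most one $w$ with $\lo(w)\bmod q=j$\\
\>\>$m:=q$\\
\>{\bf return} the number of accepting runs visited by $\Walk(k,m)$
\end{tabbing}
\end{quote}

The search tries $q=1,2,\dots$ in turn, with a fresh call to \Walk\ for each pair
$(q,j)$.

We claim that $m=m_k$ whenever the {\bf while} condition is tested. This is true at
the start, since $A_0=\{0\}$. After $k$ is increased we have $m=m_{k-1}$, so $2m$
separates $A_k$ by Lemma~\ref{lem:mod}(a). By Lemma~\ref{lem:walk}, each call
$\Walk(k,2m)$ then visits every $k$-run exactly once. Hence $q$ passes the test if
and only if it separates $A_k$, and the search finds $m_k$. This proves the claim.
It also shows that every call to \Walk\ is made with a separating modulus, and so has
a unique survivor.

Every path has fewer than $N$ choices, so the loop ends with $k\le N$. At that point
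all $k$-runs have halted, so they are exactly the computations of $M(x)$. Thus
\Count\ has a unique survivor, which returns $\acc_M(x)$.

The program stores one configuration of $M$ and a constant number of integers. By
Lemma~\ref{lem:mod}(b) these integers are $O(N^4)$, so the space used is $O(\log n)$.
Accepting when the returned value is positive gives an unambiguous machine for the
language of $M$. Accepting when it is zero gives one for the complement.
\end{proof}

The further bounds that \cite{PTV10} proves for reach-few machines follow at once.

\begin{corollary}
If $M$ is reach-few, then $\acc_M\in\FL^{\UL\cap\coUL}$. Also,
$\ReachLFew\subseteq\UL\cap\coUL$.
\end{corollary}

\begin{proof}
The survivor of \Count\ can evaluate any logspace predicate $R(x,\acc_M(x))$, or its
negation. This gives the second statement. It also shows that
$\{(x,i)\mid\acc_M(x)=i\}$ is in $\UL\cap\coUL$. Querying this language for
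$i=0,1,\dots,N$ until the answer is yes gives the first statement.
\end{proof}

\begin{corollary}
For $s(n)\ge\log n$ and $a(n)\ge1$,
\[
\Amb(s(n),a(n))\subseteq\Uspace(s(n)+\log a(n)).
\]
\end{corollary}

\begin{proof}
Now $N\le 2^{O(s(n))}a(n)$. The correctness of \Count\ used only that $N$ is finite,
and the program uses space $O(s(n)+\log N)$. It never computes $N$, $s$ or $a$, so no
constructibility assumption is needed.
\end{proof}

\section{The simulation is reach-unambiguous}

Section~\ref{sec:main} is complete as it stands. We now observe that one extra
counter gives the stronger theorem of \cite{GSTV11}.

\begin{theorem}
$\ReachLFew=\ReachFewL=\ReachUL$.
\end{theorem}

\begin{proof}
The inclusions $\ReachUL\subseteq\ReachFewL\subseteq\ReachLFew$ are immediate. Let
$M$ and $R$ witness that a language is in \ReachLFew. Let $M'$ run \Count\ and accept
if $R$ holds for $x$ and the returned value. Then $M'$ is unambiguous and accepts the
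language.

Let $M'$ also keep the number $g$ of times it has executed the line ``guess a
$k$-run''. There are $N^{O(1)}$ calls to \Walk, each with at most $N$ passes, so $g$
fits in logarithmic space. When $M'$ aborts, it leaves $g$ and the residue of $\lo(w)$
that failed the test in fixed places on its tape.

An aborting computation agrees with the survivor up to the start of the $g$th guess,
and then picks a wrong $k$-run $w$. So $g$ determines everything before that guess,
including $k$ and the modulus in use. This modulus separates $A_k$, so the residue
determines $w$. Thus an aborting computation is determined by its last configuration.
The survivor is the only computation that ends outside the abort state. Hence
distinct computations of $M'$ end in distinct configurations.

Suppose that two distinct paths of $M'$ reached the same configuration. Continuing
both in the same way until they halt would give two distinct computations with the
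same last configuration, which is impossible. So $M'$ is reach-unambiguous.
\end{proof}

\end{document}
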